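# A Single Light Higgs for the LEP and LHC Excesses and the Lepton-Universal B-Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** LEP and the LHC show excesses near 95 GeV in the $b\bar b$ and di-photon channels, and $b\to s\ell^+\ell^-$ data favor a lepton-universal shift of $C_9$. Liu, Liu, Wagner and Wang linked the di-photon excess to the B-anomalies in a $U(1)_{L_\mu-L_\tau}$ model. It needed a second singlet, violated lepton universality, and was in tension with 125 GeV Higgs data once the LEP excess was included. We show that this tension persists for arbitrary couplings of the singlet to gluons, photons and fermions: some 125 GeV rate into $\gamma\gamma$, $WW/ZZ$ or $\tau\tau$ must deviate from the Standard Model by more than 9%. We then construct a renormalizable model that evades this bound, with the 95 GeV scalar as the only source of the $Z'$ mass. It reproduces the central values of both excesses and of a universal $C_9$, keeps those rates within 3% of the Standard Model, and satisfies the LEP-II and $B_s$ mixing limits. A sum rule fixes the di-photon coupling of the scalar in terms of the $Z'$ couplings. The model predicts a 125 GeV $b\bar b$ signal strength near 0.77.

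## I. Introduction

Searches for a second Higgs boson have left a persistent hint near 95 GeV. With the full Run 2 data, CMS and ATLAS find local di-photon excesses of $2.9\sigma$ and $1.7\sigma$ at 95.4 GeV [1]. LEP found a $2.3\sigma$ excess in $e^+e^-\to Zb\bar b$ at a compatible mass [2]. Relative to a Standard Model (SM) Higgs of that mass, the rates are [3,4]

$$\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08},\qquad \mu_{bb}=0.117\pm0.057. \tag{1}$$

Meanwhile, each LHC experiment finds the inclusive rate of the 125 GeV Higgs to be SM-like with a precision of about 5% [5].

The B-anomalies have changed character. The ratios $R_{K^{(*)}}$ now agree with lepton universality [6], but the $b\to s\mu^+\mu^-$ data still deviate from the SM. The latest LHCb angular analysis gives [7]

$$C_9^{NP}=-0.92\pm0.23 . \tag{2}$$

Hadronic effects may account for part of this shift [8]. If it is new physics, it must be shared by electrons and muons.

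Liu, Liu, Wagner and Wang [9] proposed that the light scalar is the field that mixes the SM quarks with a vector-like quark, and so generates the $b$–$s$ coupling of a $Z'$. Their model has three limitations:

1. The $Z'$ does not couple to electrons, which now conflicts with $R_{K^{(*)}}$.
2. Its mass comes from a second singlet, so the di-photon rate does not determine the size of $C_9^{NP}$.
3. Fitting both excesses distorts the 125 GeV gluon fusion rate, so their benchmark omits the LEP excess.

Other work has addressed the two sets of anomalies separately. Eq. (1) has been studied with vector-like fermions [10,11], and with a second doublet that suppresses the $b\bar b$ width [3,12]. A universal $Z'$ is squeezed between LEP-II and $B_s$ mixing [13]. This is relieved by a smaller electron charge [14] or by a small right-handed $b$–$s$ coupling [15]. In these $Z'$ studies the symmetry-breaking scalar plays no role. We know of no earlier model in which the scalar responsible for a universal $C_9^{NP}$ also accounts for Eq. (1).

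In this article we give such a model, and it removes all three limitations. Section II defines it and derives a sum rule between the scalar and $Z'$ couplings. Section III turns the tension found in Ref. [9] into a general bound and shows how the model evades it. Section IV treats the B-anomalies, Section V the other constraints, and Section VI concludes. The appendices contain the vacuum analysis and the proof of the bound. All numerical results are evaluations of the formulas given or cited.

## II. A model with an extra $U(1)$, one singlet Higgs and vector-like fermions

We add a gauge group $U(1)_D$ and the fields in Table I. The usual chiral fields $q_L^i,u_R^i,d_R^i,\ell_L^i,e_R^i$ and the doublet $H$ are neutral under it. The new fermions are vector-like, so all anomalies cancel. The light fermions acquire their $Z'$ couplings by mixing, as in Refs. [16,17].

| field | copies | $SU(3)_C$ | $SU(2)_L$ | $U(1)_Y$ | $U(1)_D$ |
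|---|---|---|---|---|---|
| $\phi$ | 1 | 1 | 1 | 0 | 1 |
| $L_{L,R}$ | 3 | 1 | 2 | $-1/2$ | 1 |
| $E_{L,R}$ | 3 | 1 | 1 | $-1$ | 1 |
| $\psi_{L,R}$ | 1 | 3 | 2 | $1/6$ | 1 |
| $\chi_{L,R}$ | 1 | 3 | 1 | $-1/3$ | 1 |
| $Q_{L,R}$ | 1 | 3 | 2 | $1/6$ | 0 |
| $D_{L,R}$ | 1 | 3 | 1 | $-1/3$ | 0 |

*Table I. The new fields and their gauge charges.*

### A. The Higgs sector and gauge boson sector

We write $\phi=(v_D+\phi^0)/\sqrt2$ and $H=(0,v+h^0)/\sqrt2$, so that $m_{Z'}=g_Dv_D$. Kinetic mixing is taken to vanish at the TeV scale. The scalar mass eigenstates $\tilde h$ (125.1 GeV) and $\tilde\phi$ (95.4 GeV) are defined by

$$h^0=c_\alpha\tilde h-s_\alpha\tilde\phi,\qquad \phi^0=s_\alpha\tilde h+c_\alpha\tilde\phi . \tag{3}$$

Here $s_\alpha,c_\alpha,t_\alpha$ denote $\sin\alpha,\cos\alpha,\tan\alpha$, and we take $s_\alpha>0$. The potential is given in Appendix A.

### B. The fermion sector

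Each vector-like field $F$ has a Dirac mass $m_F$. Besides the usual quark Yukawa terms, we include

$$\begin{aligned}-\mathcal L={}&\sqrt2\left(\bar q_L\lambda_q\phi^*\psi_R+\bar\chi_L\lambda_d^\dagger\phi\, d_R+\bar\ell_L\lambda_\ell\phi^*L_R+\bar E_L\lambda_e^\dagger\phi\, e_R\right)\\&+\bar L_Ly_eHE_R+y'\bar\psi_LH\chi_R\\&+\bar q_Ly_1HD_R+\bar Q_Ly_2^\dagger Hd_R+y_3\bar D_LH^\dagger Q_R+\text{H.c.}\end{aligned} \tag{4}$$

The new couplings are real, and the remaining allowed Yukawa couplings are set to zero. We work to leading order in $v/M$, where $M$ is a heavy fermion mass. The $Z'$ coupling matrix of a light chiral multiplet is denoted by $g_DX$.

**Leptons.** We take $m_{L,E}\sim\epsilon\,\lambda_{\ell,e}v_D$ with $\epsilon\sim10^{-5}$. This is technically natural, because $\epsilon=0$ restores a separate lepton number for the heavy states. The heavy leptons are then $(\ell_L,L_R)$ and $(E_L,e_R)$. The observed leptons are $L_L$ and $E_R$, with masses from $y_e$. Hence

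$$X^\ell=X^e=\mathbb 1+O(\epsilon^2) \tag{5}$$

for any invertible $\lambda_\ell$ and $\lambda_e$. The lepton coupling is universal, flavor-diagonal and vector-like without any adjustment of mixing angles. Neutrino masses can arise from the operator $(L_LH\phi^*)^2$.

**Quarks.** The heavy masses are $M_\psi^2=m_\psi^2+|\lambda_q|^2v_D^2$ and $M_\chi^2=m_\chi^2+|\lambda_d|^2v_D^2$. With the flavor vectors $w_L=\lambda_qv_D/M_\psi$ and $w_R=\lambda_dv_D/M_\chi$,

$$X^L=w_Lw_L^\dagger,\qquad X^R=w_Rw_R^\dagger . \tag{6}$$

The light doublets $\tilde q_L$ appear as $q_L\supset(1-X^L)^{1/2}\tilde q_L$ and $\psi_L\supset-w_L^\dagger\tilde q_L$, and likewise for the singlets. Integrating out the heavy quarks gives

$$M_u=(1-X^L)^{1/2}\frac{y_uv}{\sqrt2},$$

$$M_d=(1-X^L)^{1/2}\left[\frac{y_dv}{\sqrt2}+\frac{y_1y_3y_2^\dagger\,v^3}{2\sqrt2\,m_Qm_D}\right](1-X^R)^{1/2}+\frac{y'v}{\sqrt2}\,w_Lw_R^\dagger . \tag{7}$$

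The cubic term is the known dimension-six effect of a doublet–singlet pair [18]. We keep it because it competes with the small bottom Yukawa coupling.

Since $y_u$ and $y_d$ are arbitrary, any quark masses and CKM matrix can be obtained. We use the down-quark mass basis, and choose $y_1$ and $y_2$ so that, among the light quarks, they couple only to $b$. From now on $y_{1,2}$ denote those two couplings.

### C. Light and heavy fermion interactions

The scalar couplings are the derivatives of the masses with respect to $v$ and $v_D$. Using $v_D\,\partial w/\partial v_D=(1-|w|^2)w$ in Eq. (7), we find

$$G\equiv v_D\frac{\partial M_d}{\partial v_D}=-X^LM_d-M_dX^R+\sqrt2\,y'v\,w_Lw_R^\dagger . \tag{8}$$

For the bottom quark,

$$\frac{\partial\ln m_b}{\partial\ln v}=1+\delta_b,\qquad \delta_b=\frac{y_1y_2y_3\,v^3}{\sqrt2\,m_Qm_Dm_b}, \tag{9}$$

$$n_b\equiv\frac{\partial\ln m_b}{\partial\ln v_D}=\zeta-X^L_{bb}-X^R_{bb},\qquad \zeta=\frac{\sqrt2\,y'v\,w_L^bw_R^b}{m_b}. \tag{10}$$

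For the top quark, $\partial\ln m_t/\partial\ln v_D=-X^L_{tt}$. The corresponding charm and tau derivatives are negligible.

The heavy fermions obey a sum rule that holds for any number of them. Consider three neutral chiral fields mixing with $N$ vector-like copies of unit charge. At $v=0$ the mass matrix is the $(3+N)\times N$ matrix $\mathcal M=\binom{\lambda v_D}{m}$, of rank $N$. The heavy squared masses are the eigenvalues of

$$K=\mathcal M^\dagger\mathcal M=v_D^2\lambda^\dagger\lambda+m^\dagger m .$$

The projector onto the light states is $P=1-\mathcal MK^{-1}\mathcal M^\dagger$. The matrix $X$ is the charge matrix $\text{diag}(0_3,1_N)$ restricted to these states. Therefore

$$\text{Tr}\,X=N-\text{Tr}(K^{-1}m^\dagger m)=\text{Tr}(K^{-1}v_D^2\lambda^\dagger\lambda)=\sum_{\rm heavy}\frac{\partial\ln M_k}{\partial\ln v_D}. \tag{11}$$

This is exact in the mixing angles. The last sum is the quantity that enters the Higgs low-energy theorem [19]. Including the top quark loop, that theorem gives

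$$\mathcal L=\frac{\phi^0}{v_D}\left[\frac{\alpha_{em}}{6\pi}N_\gamma F_{\mu\nu}F^{\mu\nu}+\frac{\alpha_s}{12\pi}N_gG^a_{\mu\nu}G^{a\mu\nu}\right], \tag{12}$$

$$\begin{aligned}N_\gamma&=\text{Tr}\left(X^\ell+X^e+\tfrac53X^L+\tfrac13X^R\right)-\tfrac43X^L_{tt},\\ N_g&=\text{Tr}\left(2X^L+X^R\right)-X^L_{tt}.\end{aligned} \tag{13}$$

It is known that anomaly-cancelling fermions give a $U(1)$-breaking scalar a di-photon coupling [20]. Eq. (13) expresses this coupling through the $Z'$ couplings of the light fermions, for arbitrary mixing. The universal lepton coupling of Eq. (5) contributes $N_\gamma=6$ and no gluon coupling.

## III. Light Higgs and the LEP and LHC excesses

We write the couplings, relative to an SM Higgs of the same mass, as

$$\kappa_i^{\tilde h}=c_\alpha r_i,\qquad \kappa_i^{\tilde\phi}=-s_\alpha\rho_i,$$

with $r_V=\rho_V=1$ for $V=W,Z$. As in Ref. [9], we neglect light fermion loops. The $W$ and top contributions to the SM di-photon amplitude are $-7.63+1.81=-5.82$ at 95.4 GeV and $-8.33+1.84=-6.49$ at 125.1 GeV. With $\xi=v/(t_\alpha v_D)$,

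$$\begin{aligned}\rho_b&=1+\delta_b-\xi n_b,& r_b&=1+\delta_b+t_\alpha^2\xi n_b,\\ \rho_g&=1-\xi N_g,& r_g&=1+t_\alpha^2\xi N_g,\\ \rho_\gamma&=1+\frac{4\xi N_\gamma}{3\times5.82},& r_\gamma&=1-\frac{4t_\alpha^2\xi N_\gamma}{3\times6.49},\end{aligned} \tag{14}$$

and $\rho_{\tau,c}=r_{\tau,c}=1$.

We use the following SM branching ratios [21].

| | $b$ | $V$ | $g$ | $\tau$ | $c$ | $\gamma$ |
|---|---|---|---|---|---|---|
| $B_f^\phi$ (95 GeV) | 0.80 | 0.005 | 0.068 | 0.085 | 0.04 | 0.0014 |
| $B_f^h$ (125 GeV) | 0.581 | 0.242 | 0.082 | 0.063 | 0.029 | 0.002 |

Define $W_\phi=\sum_fB^\phi_f\rho_f^2$ and $W_h=\sum_fB^h_fr_f^2$. In the benchmarks, the remaining per-mille modes are included with $\rho_f=r_f=1$. Gluon fusion makes up 88% of the SM production at 95 GeV, and $V$-mediated modes the rest [9,21]. The signal strengths are then

$$\mu_{bb}=\frac{s_\alpha^2\rho_b^2}{W_\phi},\qquad \mu_{\gamma\gamma}=\frac{s_\alpha^2(0.88\rho_g^2+0.12)\rho_\gamma^2}{W_\phi},\qquad \mu^h_{if}=\frac{c_\alpha^2r_i^2r_f^2}{W_h}. \tag{15}$$

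In the last expression, $i=g$ or $V$ labels the production of $\tilde h$ and $f$ labels its decay.

### A. Constraints from SM Higgs measurements

Suppose first that the new particles alter the couplings of $\phi^0$ but not those of $h^0$. This is the case in Ref. [9], and in its extensions by any number of charged or colored particles that couple only to the singlet. Eq. (3) then implies

$$r_i=1-t_\alpha^2(\rho_i-1)\quad(i=b,c,\tau,g),\qquad r_\gamma=1-\eta\,t_\alpha^2(\rho_\gamma-1), \tag{16}$$

where $\eta=5.82/6.49=0.897$. In Appendix B we prove the following statement.

*Let Eqs. (15) and (16) hold, with $\alpha$ and the five real $\rho_i$ arbitrary. Let the $\tilde hgg$ and $\tilde h\gamma\gamma$ amplitudes have their SM signs. If $0.06\le\mu_{bb}\le0.18$ and $\mu_{\gamma\gamma}\ge1.5\,\mu_{bb}$, then*

$$\max_{i\in\{g,V\},\ f\in\{V,\gamma,\tau\}}\left|\mu^h_{if}-1\right|>0.8\,\mu_{bb}. \tag{17}$$

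*The same holds if either scalar has additional decay modes.*

The range of $\mu_{bb}$ covers the LEP $1\sigma$ interval. At the central values of Eq. (1), one of these six rates must be off by more than 9.3%. Adding matter that couples only to the singlet therefore cannot remove the distortion found in Ref. [9].

Part of the effect survives in every model with only doublets and singlets. There $(\kappa_V^{\tilde h})^2+(\kappa_V^{\tilde\phi})^2\le1$, and the LEP rate requires $(\kappa_V^{\tilde\phi})^2\ge0.8\mu_{bb}$. Since branching ratios sum to at most one,

$$\sum_fB_f^h\,\mu^h_{Vf}\le1-0.8\,\mu_{bb}. \tag{18}$$

If all other channels have their SM rates, the central LEP value forces $\mu^h_{Vb}\le0.84$. A deficit in $\tilde h\to b\bar b$ is thus necessary to keep them SM-like.

### B. Simultaneous explanation of the LEP and LHC excesses

Our model violates Eq. (16) through the single parameter $\delta_b$, which shifts $r_b$ and $\rho_b$ in the same direction. A negative $\delta_b$ reduces the $\tilde h$ width, which compensates the factor $c_\alpha^2$ in all six rates of Eq. (17). It also raises the $\tilde\phi\to\gamma\gamma$ branching ratio.

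We define two benchmark points that share

$$v_D=7\text{ TeV},\qquad w_L=(0,-0.09,0.40),\qquad w_R=(0,-0.018,0.20), \tag{19}$$

in the $(d,s,b)$ basis. All heavy fermions are at 2 TeV, and $m_{Z'}=3.8$ TeV, so $g_D=0.54$. These inputs give $\text{Tr}X^L=0.168$, $\text{Tr}X^R=0.040$ and $X^L_{tt}=0.163$. Hence

$$N_\gamma=6.08,\qquad N_g=0.214,\qquad n_b=\zeta-0.20 .$$

The results are in Table II.

| | A | B | measured |
|---|---|---|---|
| $s_\alpha^2$ | 0.125 | 0.132 | |
| $\delta_b$ | $-0.125$ | $-0.145$ | |
| $\zeta$ | 0 | 1.1 | |
| $\rho_b,\ \rho_g,\ \rho_\gamma$ | 0.894, 0.980, 1.130 | 0.774, 0.981, 1.126 | |
| $r_b,\ r_g,\ r_\gamma$ | 0.872, 1.003, 0.983 | 0.867, 1.003, 0.983 | |
| $W_\phi,\ W_h$ | 0.837, 0.861 | 0.677, 0.856 | |
| $\mu_{bb}$ | **0.119** | **0.117** | $0.117\pm0.057$ |
| $\mu_{\gamma\gamma}$ | **0.18** | **0.24** | $0.24^{+0.09}_{-0.08}$ |
| $\mu^h_{gV},\ \mu^h_{VV}$ | 1.02, 1.02 | 1.02, 1.01 | $1.00\pm0.08$ ($WW$), $1.02\pm0.08$ ($ZZ$) |
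| $\mu^h_{g\gamma},\ \mu^h_{V\gamma}$ | 0.99, 0.98 | 0.985, 0.98 | $1.10\pm0.06$ |
| $\mu^h_{g\tau},\ \mu^h_{V\tau}$ | 1.02, 1.02 | 1.02, 1.01 | $0.91\pm0.09$ |
| $\mu^h_{Vb}$ | 0.77 | 0.76 | $0.99\pm0.12$ |

*Table II. The benchmark points. The 125 GeV measurements are the averages per decay channel from Ref. [22].*

The required Yukawa couplings are moderate. For $m_b(2\text{ TeV})=2.3$ GeV, $y_1=0.25$ and $y_2=0.7$, tree-level matching gives $y_3=-0.62$ at A and $y_3=-0.72$ at B. The coupling $y'$ is zero at A and 0.09 at B.

At point A the di-photon rate is not fitted. The parameters $s_\alpha$ and $\delta_b$ are set by the LEP rate and the 125 GeV rates, and $v_D$ by the $Z'$ phenomenology. The result lies within $0.7\sigma$ of the measurement. At point B, the coupling $y'$ brings both excesses to their central values.

Both points satisfy the conditions on $\mu_{bb}$ and $\mu_{\gamma\gamma}$ in Eq. (17). Their six rates nevertheless deviate by only about 2%, against more than 9% for any model obeying Eq. (16). Setting $\delta_b=0$ at point A would give $\mu^h_{g\gamma}=0.85$, about $4\sigma$ below the data.

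The largest pulls at B are $1.9\sigma$, in $\tilde h\to\gamma\gamma$ (where the SM has $1.7\sigma$) and in $\tilde h\to b\bar b$. Ignoring correlations, the seven measurements in Table II give $\chi^2\simeq9$ at B and $\chi^2\simeq17$ in the SM. The $\tilde\phi\to\tau\tau$ signal strength is below 0.2, so the model does not produce a large di-tau excess.

## IV. $Z'$ and the B-anomalies

Integrating out the $Z'$ gives $\mathcal L=-J_\mu J^\mu/(2v_D^2)$, where $J_\mu=\sum\bar fX\gamma_\mu f$. We keep a general universal lepton coupling $X^\ell=X^e=x\,\mathbb 1$ and define $\Lambda=v_D/x$. Our benchmarks have $x=1$. Matching to

$$\mathcal L=\frac{\alpha_{em}}{2\pi v^2}V_{tb}V_{ts}^*\,C_9^{NP}\,(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell)$$

with $\alpha_{em}=1/133$ gives, for all three leptons,

$$C_9^{NP}=-\frac{50.7\text{ TeV}^2}{v_D\Lambda}\,\frac{X^L_{sb}}{V_{tb}V_{ts}^*},\qquad C_9'=\omega\,C_9^{NP},\qquad \omega\equiv\frac{X^R_{sb}}{X^L_{sb}}. \tag{20}$$

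For Eq. (19), $X^L_{sb}=-0.036$ and $\omega=0.1$. With $V_{tb}V^*_{ts}=-0.0404$,

$$C_9^{NP}=-0.92,\qquad C_9'=-0.09 .$$

The ratios $R_{K^{(*)}}$ remain SM-like, and the $Z'$ does not contribute to $C_{10}$.

The same current contributes to $B_s$ mixing [15,23]:

$$\frac{\Delta M_s}{\Delta M_s^{SM}}-1=\delta_L\left(1+\omega^2+2\kappa\omega\right),\qquad \kappa\simeq-5, \tag{21}$$

$$\delta_L=\frac{2\pi^2\tilde r}{G_F^2m_W^2S_0\,v_D^2}\left(\frac{X^L_{sb}}{V_{tb}V_{ts}^*}\right)^2=\frac{9.3\text{ TeV}^2}{v_D^2}\left(\frac{X^L_{sb}}{V_{tb}V_{ts}^*}\right)^2 . \tag{22}$$

Here $S_0=2.31$ is the SM box function and $\tilde r\simeq0.95$ accounts for QCD running.

Eqs. (20) and (22) give $\Lambda|C_9^{NP}|=16.6\text{ TeV}\sqrt{\delta_L}$. By Eq. (13), the lepton contribution to the di-photon amplitude depends only on $N_\gamma/v_D=6/\Lambda$. Dropping the 1% quark contribution to $N_\gamma$, we obtain

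$$\rho_\gamma-1=\frac{1.37\,v}{t_\alpha\Lambda}=\frac{0.020}{t_\alpha}\,\frac{|C_9^{NP}|}{\sqrt{\delta_L}} . \tag{23}$$

The gauge coupling, the heavy masses and the fermion mixing angles have all dropped out. This relation between the di-photon amplitude and B physics has no counterpart in Ref. [9], where the $Z'$ mass is independent of $v_D$. At the benchmarks $\delta_L=0.15$, and the leptons needed for $C_9^{NP}$ raise the di-photon width by about 27%.

### A. Constraints on $Z'$

LEP-II limits the vector contact interaction in $e^+e^-\to\ell^+\ell^-$ to scales above 20.0 or 24.6 TeV, depending on its sign [24]. Dividing by $\sqrt{4\pi}$ gives $\Lambda>5.6$ or $6.9$ TeV. Our value $\Lambda=7$ TeV satisfies both, as well as the neutrino trident limit of about 0.5 TeV [17].

At the LHC the $Z'$ is produced mainly from $b\bar b$. Its di-muon rate is proportional to

$$g_D^2\left[(X^L_{bb})^2+(X^R_{bb})^2\right]\text{BR}(Z'\to\mu\mu)\le1.8\times10^{-3},$$

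where we used $\text{BR}\le2/9$. For the $b\bar b$-produced $Z'$ of Ref. [14], the Run 2 limit at the best-fit couplings is 1.2 TeV, where the same combination equals $4\times10^{-3}$. Our $Z'$ has a smaller effective coupling and is three times heavier, so it is well outside that reach.

## V. Other constraints

### A. Constraints on the heavy fermions

Pair-production searches exclude vector-like quarks up to about 1.5–1.7 TeV and vector-like leptons up to about 1.3 TeV [25]. Our states lie above these limits, and the predictions of Table II do not depend on their masses at fixed $w_{L,R}$, $\delta_b$ and $\zeta$. The heavy leptons decay promptly to a light lepton and $\tilde\phi$ or $\tilde h$, with width $\Gamma\simeq\epsilon^2M^3/(32\pi v_D^2)\sim10^{-10}$ GeV.

Mixing with $D$ and $Q$ shifts the $Zb\bar b$ couplings by [18]

$$\delta g_L^b=\frac{y_1^2v^2}{4m_D^2}=2.4\times10^{-4},\qquad \delta g_R^b=-\frac{y_2^2v^2}{4m_Q^2}=-1.9\times10^{-3}. \tag{24}$$

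With $g_L^b=-0.423$ and $g_R^b=0.077$, this gives $\delta R_b=-4.4\times10^{-4}$. The result is $1.4\sigma$ from the measured $R_b=0.21629\pm0.00066$ [22].

The $t_R$–$\psi$ mixing angle is $w_L^tm_t/m_\psi\simeq0.035$, below the electroweak limits of order 0.1 [26]. The squares of these mixing angles, which we dropped in Eq. (14), are below 0.4%.

### B. Constraints from flavor physics

For $\omega=0.1$, the right-handed coupling cancels most of $\delta_L$ in Eq. (21). This mechanism is taken from Ref. [15] and the work cited there. The shift in $\Delta M_s$ stays below 5% for $0.07<\omega<0.13$, so only a mild adjustment is needed.

The light scalars also contribute to $B_s$ mixing, through

$$\mathcal L=\frac{\left(G_{sb}\,\bar s_Lb_R+G_{bs}\,\bar s_Rb_L\right)^2}{2v_D^2\bar m^2},\qquad \frac1{\bar m^2}=\frac{c_\alpha^2}{m_{\tilde\phi}^2}+\frac{s_\alpha^2}{m_{\tilde h}^2}. \tag{25}$$

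At point B, Eq. (8) gives $G_{sb}=-0.21m_b$ and $G_{bs}=-0.095m_b$. In vacuum insertion with QCD running, the same-chirality and mixed-chirality scalar operators have matrix elements about $-1.8$ and $3$ times that of the SM operator [23]. The scalar contribution relative to $\delta_L$ is then

$$\frac{1.8\,(G_{sb}^2+G_{bs}^2)-6\,G_{sb}G_{bs}}{\bar m^2(X^L_{sb})^2}\simeq0.06-0.07$$

for $m_b(m_t)=2.75$ GeV. Each of the two terms is about 1% of $\Delta M_s$, and they largely cancel. At point A they are much smaller. Box diagrams with $\psi$ are suppressed relative to $\delta_L$ by $M_\psi^2/(16\pi^2v_D^2)<10^{-3}$ [17].

In the up sector, $w_L$ is rotated by the CKM matrix, which gives $w_L^u=-0.0196-0.0014i$ and $w_L^c=-0.071$. The coefficient of $(\bar u_L\gamma_\mu c_L)^2$ is

$$C_1^D=\frac{(w_L^uw_L^{c*})^2}{2v_D^2}=(2.0+0.3i)\times10^{-8}\text{ TeV}^{-2}. \tag{26}$$

This agrees with the ranges $\text{Re}\,C_1^D=(0.3\pm1.4)\times10^{-7}$ TeV$^{-2}$ and $\text{Im}\,C_1^D=(-0.03\pm0.46)\times10^{-8}$ TeV$^{-2}$ [27].

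Since $w_{L,R}^d=0$, there is no tree-level $K$ or $B_d$ mixing. The $Z\bar sb$ coupling induced by $y'$ gives $|C_{10}^{NP}|\lesssim0.05$. Lepton flavor violating amplitudes are of order $\epsilon^2$. Finally, the neutrino coefficient $C_L^{SM}=-6.3$ shifts by $C_9^{NP}/2$. This raises $B\to K^{(*)}\nu\bar\nu$ by about 15%, in line with Ref. [15].

## VI. Conclusion and Summary

We have shown that the difficulty met in Ref. [9] is general. If new particles couple only to the singlet, and the 125 GeV loop amplitudes keep their SM signs, the central LEP and di-photon rates force a deviation above 9% in a $\gamma\gamma$, $WW/ZZ$ or $\tau\tau$ rate of the 125 GeV Higgs.

We have also constructed a model that evades this bound. A single scalar at 95 GeV gives the $Z'$ its mass and generates its couplings to quarks and leptons. The model reproduces $\mu_{bb}=0.117$, $\mu_{\gamma\gamma}=0.24$ and a universal $C_9^{NP}=-0.92$, with those 125 GeV rates within 3% of the SM. Its di-photon amplitude is tied to B physics by Eq. (23).

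The construction uses more vector-like fermions than Ref. [9], and its flavor alignment is assumed. We have compared it with published limits but have not performed a global fit or a collider recast. The anomalies themselves are not established. The model can be tested soon, since it predicts a $\tilde h\to b\bar b$ signal strength near 0.77 and $\kappa_V^{\tilde h}\simeq0.93$. It also predicts a four-lepton contact interaction just beyond the LEP-II limit.

## Appendix A: Scalar mixing parameters and the vacuum

The potential is

$$V=\lambda_H\left(|H|^2-\tfrac{v^2}2\right)^2+\lambda_\phi\left(|\phi|^2-\tfrac{v_D^2}2\right)^2+\lambda_{\phi h}\left(|H|^2-\tfrac{v^2}2\right)\left(|\phi|^2-\tfrac{v_D^2}2\right).$$

Its parameters follow from

$$2\lambda_Hv^2=c_\alpha^2m_{\tilde h}^2+s_\alpha^2m_{\tilde\phi}^2,\qquad 2\lambda_\phi v_D^2=s_\alpha^2m_{\tilde h}^2+c_\alpha^2m_{\tilde\phi}^2,\qquad \lambda_{\phi h}vv_D=s_\alpha c_\alpha(m_{\tilde h}^2-m_{\tilde\phi}^2).$$

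At point B, $\lambda_H=0.12$, $\lambda_\phi=1.0\times10^{-4}$ and $\lambda_{\phi h}=1.3\times10^{-3}$.

Because $\lambda_\phi$ is small, loops of the heavy states matter in the singlet direction [28]. Let $u=2|\phi|^2/v_D^2$ and

$$f(u)=u^2\ln u-\tfrac32u^2+2u-\tfrac12 .$$

Minimizing over $|H|^2$ leaves a tree-level curvature of at least $m_{\tilde\phi}^2$. We renormalize so that the loops change neither the position nor the curvature of the minimum. For nine heavy Dirac leptons of mass $M_\ell$,

$$V\ge\frac{m_{\tilde\phi}^2v_D^2}{8}(u-1)^2+\frac{1}{64\pi^2}\Big[\beta f(u)-\sum_{F=\psi,\chi}d_FM_F^4\,f\big(1+x_F(u-1)\big)\Big].$$

Here $\beta=3m_{Z'}^4-36M_\ell^4$, $d_{\psi,\chi}=24,12$, and $x_{\psi,\chi}=|w_{L,R}|^2$.

For $u<1$ the quark terms are positive, and

$$f(u)+\tfrac12(u-1)^2=u(u\ln u-u+1)\ge0 .$$

For $u>1$ the ratio $f(u)/(u-1)^2$ is positive and increasing, because $f''=2\ln u$. Hence $f(1+x(u-1))\le x^2f(u)$. It follows that $u=1$ is the global minimum in this direction whenever

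$$\sum_Fd_Fx_F^2M_F^4\le\beta<16\pi^2m_{\tilde\phi}^2v_D^2 . \tag{A1}$$

At the benchmarks this reads $11\le50<70$ in TeV$^4$, which is the reason for choosing $m_{Z'}=3.8$ TeV. The couplings $y_{2,3}$ make $\lambda_H$ decrease faster with scale than in the SM, so we do not claim validity up to the Planck scale.

## Appendix B: Proof of the bound on the 125 GeV rates

We drop the subscript $\alpha$ and set $\Delta=0.8\mu_{bb}$, so that $0.048\le\Delta\le0.144$. Assume, for a contradiction, that all six rates in Eq. (17) lie in $[1-\Delta,1+\Delta]$. We use only lower bounds on $W_\phi$ and $W_h$, so extra decay modes do not affect the argument.

**Step 1: the mixing angle.** Let $z=|\rho_c/\rho_b|$. Eq. (15) gives

$$s^2\ge\mu_{bb}(0.80+0.04z^2)\ge\Delta . \tag{B1}$$

**Step 2: the loop couplings.** Define

$$a_g=\max(1-r_g,0),\qquad a_\gamma=\max(1-r_\gamma,0),\qquad \sigma=a_g+a_\gamma,$$

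and $\Pi=(1-a_g)(1-a_\gamma)$. Each of $r_g^2$, $r_\gamma^2$ and $\Pi^2$ is a ratio of two of the six rates. Since $r_g,r_\gamma>0$,

$$\sigma\le-\ln\Pi\le\text{artanh}\,\Delta\le\min(t^2,\,0.1451),\qquad r_g,\,r_\gamma\le\frac1{1-\Delta}\le1+t^2 .$$

Here we used $\text{artanh}\,\Delta\le\Delta/(1-\Delta)\le t^2$. By Eq. (16), $\rho_g\ge0$ and $\rho_\gamma\ge1-1/\eta>-1$. Therefore

$$|\rho_g|\le1+\frac{a_g}{t^2},\qquad |\rho_\gamma|\le1+\frac{a_\gamma}{\eta t^2}.$$

**Step 3: the quark couplings.** Write $a_\gamma=p\sigma$ with $0\le p\le1$. The hypothesis $\mu_{\gamma\gamma}\ge1.5\mu_{bb}$, together with $\sigma\le t^2$, gives

$$\sqrt{1.5}\;t^2|\rho_b|\le t^2+a_g+\frac{a_\gamma}\eta+\frac{a_ga_\gamma}{\eta t^2}\le t^2+\sigma\left[1-p+\frac{p(2-p)}{\eta}\right].$$

The bracket is at most $1/\eta+\eta/4=1.339$. Thus $t^2|\rho_b|\le0.817t^2+1.094\sigma$, and Eq. (16) gives

$$r_b\ge1+0.183t^2-1.094\sigma>0,\qquad r_c\ge1+t^2-z(0.817t^2+1.094\sigma). \tag{B2}$$

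**Step 4: the smallest rate.** The smallest of the six rates is $\mu_{\min}=c^2R^2/W_h$, where

$$R=\min(1,r_g)\,\min(1,r_\gamma,|r_\tau|)\le\Pi\le\frac1{1+\sigma}.$$

Also, $R$ does not exceed any of $1$, $r_g$, $r_\gamma$ and $|r_\tau|$. Hence

$$\frac{c^2}{\mu_{\min}}\ge0.581\,r_b^2(1+\sigma)^2+0.242(1+\sigma)^2+0.147+0.029\,r_c^2 .$$

From Eq. (B2) and the bounds on $\sigma$,

$$r_b(1+\sigma)\ge1+0.183t^2-\sigma(0.094+0.911\sigma)\ge1+0.183t^2-0.227\sigma .$$

Applying $y^2\ge2y-1$ to the first two terms gives

$$\frac{c^2}{\mu_{\min}}\ge0.970+0.212t^2+0.220\sigma+0.029\,r_c^2 . \tag{B3}$$

**Step 5: two cases.** If $z\le3$, then $r_c^2\ge2r_c-1\ge1-2.91t^2-6.57\sigma$. Eq. (B3) becomes

$$\frac{c^2}{\mu_{\min}}\ge0.999+0.127t^2>1,$$

because $t^2\ge0.048$. So $\mu_{\min}<c^2\le1-\Delta$.

If $z>3$, Eq. (B1) gives $t^2>s^2>1.45\Delta$. Dropping the last two terms of Eq. (B3),

$$\mu_{\min}<\frac{1-1.45\Delta}{0.970+0.307\Delta}<1-\Delta .$$

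The last inequality is equivalent to $0.787\Delta-0.307\Delta^2>0.030$, which holds throughout our range of $\Delta$.

Both cases contradict the assumption, which proves Eq. (17).

## References

[1] CMS Collaboration, arXiv:2405.18149; ATLAS Collaboration, arXiv:2407.07546.

[2] LEP Working Group for Higgs boson searches, hep-ex/0306033.

[3] T. Biekötter, S. Heinemeyer and G. Weiglein, arXiv:2306.03889.

[4] J. Cao, X. Guo, Y. He, P. Wu and Y. Zhang, arXiv:1612.08522.

[5] CMS Collaboration, arXiv:2602.18611; ATLAS Collaboration, arXiv:2608.07332.

[6] LHCb Collaboration, arXiv:2212.09152 and arXiv:2604.08631.

[7] LHCb Collaboration, arXiv:2512.18053; the value is as quoted by F. De Fazio et al., arXiv:2610.19917.

[8] W. Altmannshofer, S. G. Christensen and P. Stangl, arXiv:2603.27753; M. Bordone, G. Isidori and A. Tinari, arXiv:2607.09458.

[9] D. Liu, J. Liu, C. E. M. Wagner and X.-P. Wang, arXiv:1805.01476.

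[10] P. J. Fox and N. Weiner, arXiv:1710.07649.

[11] R.-Z. Sun, S.-M. Zhao, M.-Z. Cao, S. Gao and X.-X. Dong, arXiv:2604.06781.

[12] T. Biekötter, M. Chakraborti and S. Heinemeyer, arXiv:1903.11661.

[13] A. Greljo, J. Salko, A. Smolkovič and P. Stangl, arXiv:2212.10497.

[14] B. Allanach and A. Mullin, arXiv:2306.08669; B. Allanach, H. Banks and J. Butterworth, arXiv:2607.18411, and references therein.

[15] A. J. Buras and P. Stangl, arXiv:2412.14254.

[16] P. J. Fox, J. Liu, D. Tucker-Smith and N. Weiner, arXiv:1104.4127; D. Aristizabal Sierra, F. Staub and A. Vicente, arXiv:1503.06077.

[17] W. Altmannshofer, S. Gori, M. Pospelov and I. Yavin, arXiv:1403.1269 and arXiv:1406.2332.

[18] F. del Aguila, M. Pérez-Victoria and J. Santiago, hep-ph/0007316.

[19] J. Ellis, M. K. Gaillard and D. V. Nanopoulos, Nucl. Phys. B106 (1976) 292; M. A. Shifman et al., Sov. J. Nucl. Phys. 30 (1979) 711; M. Carena, I. Low and C. E. M. Wagner, arXiv:1206.1082.

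[20] P. Schwaller, T. M. P. Tait and R. Vega-Morales, arXiv:1305.1108; L. Armbruster, B. A. Dobrescu and F. Yu, arXiv:2506.06068.

[21] LHC Higgs Cross Section Working Group, arXiv:1307.1347 and arXiv:1610.07922.

[22] S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024) 030001.

[23] A. J. Buras, F. De Fazio and J. Girrbach, arXiv:1211.1896; A. J. Buras, S. Jäger and J. Urban, hep-ph/0102316.

[24] ALEPH, DELPHI, L3 and OPAL Collaborations, arXiv:1302.3415.

[25] CMS Collaboration, arXiv:2405.17605; ATLAS Collaboration, arXiv:2401.17165 and arXiv:2411.07143.

[26] C.-Y. Chen, S. Dawson and E. Furlan, arXiv:1703.06134.

[27] UTfit results, as quoted by L. Di Luzio, J. Fuentes-Martín, A. Greljo, M. Nardecchia and S. Renner, arXiv:1808.00942.

[28] S. Coleman and E. Weinberg, Phys. Rev. D7 (1973) 1888; A. D. Linde, JETP Lett. 23 (1976) 64; S. Weinberg, Phys. Rev. Lett. 36 (1976) 294.
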